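\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\A{\mathcal A}
\def\La{\Lambda}
\def\s{\sigma}
\def\e{\epsilon}
\def\b{\beta}
\def\la{\langle}
\def\ra{\rangle}
\def\Zr{Z^{\mathrm{rat}}}
\def\ZL{Z^{LMO}}
\def\sign{\operatorname{sign}}
\def\diag{\operatorname{diag}}

\begin{document}

\title{Signatures of knots and the loop expansion of the Kontsevich integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2003 Garoufalidis conjectured that the 2-loop term of the colored Jones
function determines the signature of a knot whose Alexander polynomial has
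simple roots. He asked for a formula for all knots using the higher terms. We
show that no fixed number of loops suffices, even for simple roots and for the
full Kontsevich integral. This follows from a realization theorem: for every
$n$, a large class of Blanchfield pairings is realized by knots in $S^3$ whose
loop expansion vanishes in orders $2,\dots,n$. In addition, we give two knots
in a rational homology sphere which have different signatures, the same loop
expansion to all orders, and the same quantum invariants at all roots of unity
of order prime to $5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{signature function} $\s_\omega(K)$ of an oriented knot $K$ in $S^3$
is a step function on the unit circle. It can jump only at roots of the
Alexander polynomial $\Delta_K$, and its value at $-1$ is the signature
$\s(K)$. It is not of finite type, but it appears beside finite type invariants
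whenever one passes to a cyclic branched cover. Mullins \cite{Mu} expressed the
Casson--Walker invariant of the 2-fold cover through the signature and the
Jones polynomial. Garoufalidis \cite{Ga1} extended this to all links, and
suggested that there should be general relations between signatures and finite
type invariants.

The natural setting for such relations is the \emph{loop expansion}. The
logarithm of the Kontsevich integral of $K$ is a series of connected graphs,
which one sorts by their first Betti number, the number of \emph{loops}. Each
loop order contains infinitely many Vassiliev invariants. The 1-loop part is
equivalent to $\Delta_K$ \cite{BG}. For $k\ge2$ the $k$-loop part is the Taylor
expansion of the $k$-loop part of $\log\Zr(K)$. Here $\Zr$ is the
\emph{rational invariant} of Kricker and Garoufalidis--Kricker \cite{Kr,GK1}, a
series of trivalent graphs with edges labelled by rational functions. Under
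the $\mathfrak{sl}_2$ weight system one obtains Rozansky's expansion \cite{Ro}
of the normalized colored Jones polynomials,
$$
J_m(K)(q)=\sum_{k\ge0}Q_k(K)(q^m)\,(q-1)^k,\qquad Q_k(K)\in\BQ(t),
$$
where $Q_0=1/\Delta_K$ and $Q_k$ depends only on the loop orders at most $k+1$.
Garoufalidis and Kricker \cite{GK2} computed the LMO invariant of the cyclic
branched covers of $K$, when these are rational homology spheres, from the
rational invariant together with the signature function.

Is the signature already contained in the loop expansion? Call a knot
\emph{simple} if the roots of $\Delta_K$ on the unit circle are simple.
Garoufalidis \cite[Conjecture 1]{Ga2} conjectured that the jumps of the
signature function of a simple knot are given by the signs of $Q_1$ at its
poles. He checked this for torus knots and for knots with at most 8 crossings.
In \cite[Question 1]{Ga2} he asked for a formula for all knots which uses the
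higher $Q_k$.

Our main result is a realization theorem, and it gives a negative answer at
every finite order. Say that $K$ is \emph{$n$-loop trivial} if $\log\Zr(K)$ has
no terms with at most $n$ loops. The Kontsevich integral of such a knot is
determined through $n$ loops, in all Vassiliev degrees, by its Alexander
polynomial. Matrices over $\BZ[a,t^{\pm1}]$ are called Hermitian with respect
to the involution $t\mapsto t^{-1}$, $a\mapsto a$.

\begin{theorem}\label{thm.1}
Let $\e$ be a diagonal matrix with entries $\pm1$, and let $W(a,t)$ be a
Hermitian matrix over $\BZ[a,t^{\pm1}]$ such that $W(0,t)=W(a,1)=\e$. For every
$n\ge2$ there is an integer $N>0$ with the following property. For every
positive multiple $a$ of $N$, some $n$-loop trivial knot in $S^3$ has its
Blanchfield pairing presented by $W(a,t)$.
\end{theorem}

\begin{corollary}\label{cor.1}
For all $n\ge2$ and $r\ge1$ there are $2^r$ knots in $S^3$ such that:
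\begin{enumerate}
\item they have the same Alexander polynomial, which has $2r$ roots, all simple
and on the unit circle;
\item their Kontsevich integrals agree through $n$ loops, so they have the same
$Q_0,\dots,Q_{n-1}$;
\item every assignment of jumps $\pm2$ to the $r$ roots in the upper half plane
is realized by the signature function of one of them.
\end{enumerate}
Thus \cite[Conjecture 1]{Ga2} is false, and no fixed number of loop orders
determines the signature of a simple knot.
\end{corollary}

\begin{corollary}\label{cor.2}
No fixed number of loop orders of the Kontsevich integral determines the
Alexander module of a knot, or the first homology of its 2-fold branched cover,
or whether the knot is algebraically slice.
\end{corollary}

\begin{remark}
For the knots of Theorem \ref{thm.1} the 2-loop term vanishes. In the formula
of \cite{GK2} for the Casson--Walker invariant of a cyclic branched cover, only
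the signature term is then left. So the two knots of Corollary \ref{cor.1} with
$r=1$ have 2-fold covers with different Casson--Walker invariants. The
signature terms in \cite{Mu,Ga1,GK2} therefore cannot be traded for finitely
many further loop orders.
\end{remark}

\begin{remark}
It is classical that finitely many Vassiliev invariants do not determine the
signature. Murakami and Ohtsuki \cite{MO} showed more: a rational Vassiliev
invariant which depends only on the Seifert matrix is a polynomial in the
coefficients of the Alexander polynomial. These results do not apply to a loop
order, which is not of finite type. In the null-move theory \cite{GR,GK1} the
loop orders are of finite type, but that theory compares only knots with the
same Blanchfield pairing.
\end{remark}

\begin{remark}
The bare failure of \cite[Conjecture 1]{Ga2} can also be read off from
Ohtsuki's computation of the 2-loop polynomial in genus one \cite{Oh}. Among
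odd pretzel knots $P(p,q,r)$ with the Alexander polynomial of the trefoil, his
formula makes $Q_1$ proportional to $pqr+5(p+q+r)$. This number is $16$ for the
trefoil $P(1,1,1)$ and $-80$ for $P(-3,5,9)$, and these knots have the same
signature. We will not use this example.
\end{remark}

One may next ask whether all loop orders together determine the signature. For
null-homologous knots in rational homology spheres they do not.

\begin{theorem}\label{thm.2}
There is a connected sum $M$ of two lens spaces of order $5$, containing
null-homologous knots $K$ and $K'$, with the following properties. Both have
Alexander polynomial $t^4+t^3+t^2+t+1$ up to a unit of $\BQ[t^{\pm1}]$. Their
signatures are $\s(K)=\pm4$ and $\s(K')=0$. Moreover:
\begin{enumerate}
\item[(a)] $(M,K)$ and $(M,K')$ have the same Kontsevich--LMO invariant.
\item[(b)] They have the same Reshetikhin--Turaev invariants, for all colors,
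in every modular category over $\BC$ whose twist has order prime to $5$. This
includes the colored Jones invariants at each $SU(2)$ level $k$ with
$5\nmid k+2$.
\end{enumerate}
\end{theorem}

We do not decide whether the entire colored Jones function determines the
signature of a knot in $S^3$. In Corollary \ref{cor.1} the Alexander polynomial
depends on $n$, and in Theorem \ref{thm.2} the ambient manifold is not an
integral homology sphere.

The proof of Theorem \ref{thm.1} rests on the surgery formula for $\Zr$ of
\cite{Kr,GK1}. It also uses the realization of tree diagrams by commutators of
pure braids, which goes back to Stanford \cite{St} and Habiro \cite{Ha}. The
additional ingredient is a change of variables in the Gaussian integral. It
removes the poles of the propagator and depends polynomially on $a$, so it can
be carried out on the surgery link. The examples of Theorem \ref{thm.2} are
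relatives of Hempel's pairs of periodic bundles \cite{He}. Part (a) uses the
computations of Bar-Natan and Lawrence \cite{BL}, who found lens spaces with
equal LMO invariants. Congruences are used to produce coincidences of quantum
invariants, as in (b), by Lackenby \cite{La} and Funar \cite{Fu}.

\section{A reduction of Theorem \ref{thm.1}}

All knots and 3-manifolds are oriented. A \emph{pair} $(M,K)$ is a knot in an
integral homology sphere. The invariant $\Zr$ is defined for pairs, and hence
so is $n$-loop triviality. The \emph{size} of a graph is its number of
trivalent vertices. A connected trivalent graph with $k$ loops has size $2k-2$.
We fix $n$ and write $\equiv$ for equality modulo graphs of size greater than
$2n-2$. A pair is then $n$-loop trivial if and only if $\Zr(M,K)\equiv1$.

Two homology spheres are \emph{$Y_m$-equivalent} if they are related by
surgeries on connected claspers with $m$ nodes. A clasper in the complement of
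$K$ is \emph{null} if its leaves have linking number zero with $K$. We use
three known facts.

\begin{itemize}
\item[\bf P1] Surgery on a connected null clasper with $m\ge1$ nodes preserves
the Blanchfield pairing, and changes $\Zr$ only by graphs of size at least $m$
\cite{GR,GK1}.
\item[\bf P2] Modulo $Y_m$-equivalence, integral homology spheres form a group
under connected sum \cite{Go,Ha}.
\item[\bf P3] Setting $t=1$ in $\Zr(M,K)$ gives $\ZL(M)$. If $M'$ is an integral
homology sphere, added away from $K$, then
$\Zr(M\#M',K)=\Zr(M,K)\,\ZL(M')$. Both statements are immediate from the
surgery formula of \cite{GK1}, recalled in Section \ref{sub.surgery}.
\end{itemize}

They reduce the theorem to the following statement.

\begin{claim}\label{claim}
Theorem \ref{thm.1} holds with ``knot in $S^3$'' replaced by ``pair''.
\end{claim}

Indeed, let $(M,K)$ be an $n$-loop trivial pair, and put $m=2n-1$. By {\bf P2}
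there is $M'$ such that $M\#M'$ is $Y_m$-equivalent to $S^3$. Applying {\bf P1}
to a small unknot, and then {\bf P3}, we get $\ZL(M)\ZL(M')\equiv1$. Also
$\ZL(M)\equiv1$ by {\bf P3}, so $\ZL(M')\equiv1$. Hence $(M\#M',K)$ is $n$-loop
trivial, and it has the same Blanchfield pairing as $(M,K)$.

Now convert $M\#M'$ to $S^3$ by a sequence of surgeries on connected claspers
with $m$ nodes. Before each surgery, isotope the clasper off the knot, and push
its leaves across the knot until it is null. These are isotopies in the ambient
manifold, so they do not affect the manifold obtained. By {\bf P1} we end with
an $n$-loop trivial knot in $S^3$ with the original Blanchfield pairing.

\section{Some Gaussian algebra}\label{sec.gauss}

Let $\La=\BZ[t^{\pm1}]$ and let $X$ be a finite set. As in \cite{GK1},
$\A(\star_X)$ is the completed $\BQ$-vector space of unitrivalent graphs whose
legs are labelled by $X$ and whose oriented edges carry \emph{beads} in $\La$.
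The relations are AS, IHX, linearity in the beads, reversal of an edge (which
sends $t$ to $t^{-1}$), and the holonomy relation, which pushes a bead $t$
through a vertex. The product is disjoint union. The \emph{degree} of a graph
is half its number of vertices.

A \emph{strut} is a component of size zero. A graph of size $s$ without struts
has at most $3s$ legs. On series without struts the following operations are
therefore finite sums in each size.

\begin{itemize}
\item For a Hermitian $X\times X$ matrix $P$, let $G_P(R)$ be the sum over all
ways of gluing some disjoint pairs of legs of $R$. Legs labelled $i$ and $j$
are joined by an edge from $i$ to $j$ with bead $P_{ij}$. Let $\la R\ra_P$ be
the part of $G_P(R)$ without legs. Here $P$ may have rational entries regular
at $t=1$, and then so do the resulting beads.
\item For a matrix $\b$ over $\La$, let $S_\b(R)$ be the result of replacing
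each leg labelled $i$ by the sum over $j$ of a leg labelled $j$ with an extra
bead $\b_{ij}$, oriented towards its free end.
\end{itemize}

These operations preserve size. They take exponentials of series of connected
graphs to exponentials of series of connected graphs. Directly from the
definitions,
\begin{equation}\label{eq.gauss}
\la G_Q(R)\ra_P=\la R\ra_{P+Q},\qquad
\la S_\b(R)\ra_P=\la R\ra_{\b P\b^*},
\end{equation}
where $\b^*$ is the conjugate transpose. For the first identity, a full pairing
of the legs with beads $P+Q$ is a choice of the pairs which receive $Q$,
followed by a pairing of the others with beads $P$. For the second, a glued
edge carries the bead $\sum_{k,l}\b_{ik}P_{kl}\overline{\b_{jl}}$.

Let $W=W(a,t)$ and $\e$ be as in Theorem \ref{thm.1}, with rows labelled
$1,\dots,r$. We add an auxiliary label $0$ and put
$$
X=\{0,1,\dots,r\},\qquad \widehat W=(1)\oplus W,\qquad
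\widehat\e=(1)\oplus\e.
$$
A \emph{vertex series} is a series in $\A(\star_X)$ of connected graphs, each of
which has positive size and at least one leg. A series is \emph{polynomial in
$a$} if its part of each size is a polynomial in $a$ with coefficients in
$\A(\star_X)$.

\begin{lemma}\label{lem.gauss}
Let $\rho_0=\rho_0'+\rho_0''$ be a vertex series, where $\rho_0'$ uses only the
label $0$ and $\rho_0''$ uses only the labels $1,\dots,r$. There is a vertex
series $\rho(a)$, polynomial in $a$, such that $\rho(0)=\rho_0$ and
$$
\la\exp\rho(a)\ra_{-\widehat W^{-1}}=\la\exp\rho_0\ra_{-\widehat\e}
$$
for every integer $a$.
\end{lemma}

\begin{proof}
Put $\b=\e W$ and $Q=\e W\e-\e$. These matrices have entries in
$\BZ[a,t^{\pm1}]$, and at $a=0$ we have $\b=I$ and $Q=0$. Since
$\b(-W^{-1})\b^*=-\e W\e$, equation \eqref{eq.gauss} gives
\begin{equation}\label{eq.change}
\la S_\b G_Q(\exp\rho_0'')\ra_{-W^{-1}}
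=\la\exp\rho_0''\ra_{Q-\e W\e}=\la\exp\rho_0''\ra_{-\e}.
\end{equation}
Write $S_\b G_Q(\exp\rho_0'')=\exp(\rho''+\kappa)$, where $\rho''$ is a vertex
series and $\kappa$ consists of connected graphs without legs. Both are
polynomial in $a$ and have Laurent polynomial beads. At $a=0$ we have
$\rho''=\rho_0''$ and $\kappa=0$. Equation \eqref{eq.change} becomes
\begin{equation}\label{eq.first}
\la\exp\rho''\ra_{-W^{-1}}=e^{-\kappa}\,\la\exp\rho_0''\ra_{-\e}.
\end{equation}

We cancel $e^{-\kappa}$ using the auxiliary label. We seek a vertex series
$\rho'$ with legs labelled $0$, polynomial in $a$ and equal to $\rho_0'$ at
$a=0$, such that
\begin{equation}\label{eq.second}
\log\la\exp\rho'\ra_{-1}=\kappa+\log\la\exp\rho_0'\ra_{-1}.
\end{equation}
Start with $\rho'=\rho_0'$, and suppose that \eqref{eq.second} holds in sizes
less than $s$. In size $s$, the right side minus the left side is a finite sum
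$\sum_i c_i(a)\Gamma_i$. Here the $\Gamma_i$ are connected trivalent graphs
with beads in $\La$, and the $c_i$ are polynomials with $c_i(0)=0$. Cut a
non-separating edge of $\Gamma_i$ and label both new legs $0$. This gives a
connected graph $\gamma_i$ with $\la\gamma_i\ra_{-1}=-\Gamma_i$. Subtracting
$\sum_i c_i(a)\gamma_i$ from $\rho'$ makes \eqref{eq.second} hold in size $s$,
and changes nothing in smaller sizes. Induction gives $\rho'$.

Put $\rho=\rho'+\rho''$. No leg of $\rho'$ is glued to a leg of $\rho''$, so the
bracket of $\exp\rho$ is a product of two brackets. Equations \eqref{eq.first}
and \eqref{eq.second} give the result.
\end{proof}

\section{Proof of Theorem \ref{thm.1}}

\subsection{The surgery formula for the rational invariant}
\label{sub.surgery}

Let $A$ be an annulus, and identify $A\times[0,1]$ with the exterior of an
unknot $\mathcal O$ in $S^3$. By a \emph{string link} we mean a framed string
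link in $A\times[0,1]$, with components labelled by $X$, which is homotopic to
the trivial one relative to its ends. String links are multiplied by stacking.
Closing a string link $T$ without winding around $A$ gives a framed link $C_T$
with null-homotopic components in $S^3\smallsetminus\mathcal O$. Let $W_T$ be
its equivariant linking matrix, a Hermitian matrix over $\La$.

Let $\A(\uparrow_X)$ be the space of beaded graphs with legs on vertical strands
labelled by $X$, modulo the previous relations and STU. Averaging over the
orders of the legs gives an isomorphism $\chi:\A(\star_X)\to\A(\uparrow_X)$.

The \emph{beaded Kontsevich integral} $\check Z(T)\in\A(\uparrow_X)$ is defined
as follows. Cut $T$ along a meridian disk of the solid torus, take the
Kontsevich integral, reconnect the strands with beads $t^{\pm1}$, and push the
beads off the strands. We include the usual normalizing factors which are
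inserted on each component before surgery. We need the following properties,
from \cite{Kr,GK1}. See also \cite{HM} for the Kontsevich integral of tangles
in handlebodies.

\begin{itemize}
\item[\bf Z1] $\check Z(T)$ is an isotopy invariant with constant term $1$. An
alternating sum over $m$ crossing changes has no terms of degree less than $m$.

Suppose that some arcs of $T$ run parallel through a ball, and that we insert
there a pure braid with Kontsevich integral $1+D+(\text{higher degree})$. Then
$\check Z(T)$ changes by $D$, attached at these arcs, plus terms of higher
degree. Each leg of $D$ carries the bead $t^k$, where $k$ is the number of times
its strand has wound around $A$ before reaching the arc.

\item[\bf Z2] The series $L(T)=\log\chi^{-1}\check Z(T)$ has the form
$$
L(T)=\operatorname{str}(W_T)+\rho_T,
$$
where $\rho_T$ is a vertex series. Here $\operatorname{str}(P)$ denotes half the
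sum over $i,j$ of the struts from $i$ to $j$ with bead $P_{ij}$.

\item[\bf Z3] If $\det W_T(1)=\pm1$, surgery on $C_T$ turns $(S^3,\mathcal O)$
into a pair $(M,K)$ whose Blanchfield pairing is presented by $W_T$, and
$$
\Zr(M,K)=c^{-1}\,\la\exp\rho_T\ra_{-W_T^{-1}}.
$$
The series $c$ depends only on the numbers of positive and negative eigenvalues
of $W_T(1)$.
\end{itemize}

\subsection{A construction of string links}

Call a string link \emph{special} if it is obtained from the trivial framed
string link by crossing changes.

\begin{lemma}\label{lem.lead}
Let $v\in\A(\star_X)$ be a rational combination of connected graphs of degree
$j\ge1$, each with at least one leg. There are an integer $m>0$ and a special
string link $U$ such that, for every string link $T$,
$$
L(TU)=L(T)+mv+(\text{terms of degree greater than }j).
$$
\end{lemma}

\begin{proof}
The element $\chi(v)$ is a rational combination of connected graphs attached to
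the strands, and we may take their beads to be powers of $t$. We first show
that such a graph is an integral combination of trees.

Suppose that the graph has a cycle. Cut a non-separating edge $f$, and cut
further edges until a tree remains. Push all beads to the ends of this tree. By
IHX, the tree is a combination of trees in which every trivalent vertex lies on
the path between the two halves of $f$. After regluing, the vertex adjacent to
any leg lies on a cycle. The STU relation at that leg gives two connected
graphs with one loop fewer. Induction on the number of loops proves the
assertion.

A tree of degree $j$ has $j+1$ legs, which we number $0,\dots,j$. Push its beads
to the legs. By IHX it is an integral combination of trees of the form
$$
D=[\dots[[t_{01},t_{02}],t_{03}],\dots,t_{0j}],
$$
with various numberings of the legs, where $t_{0i}$ is a chord from arc $0$ to
arc $i$. The corresponding commutator of the standard pure braid generators has
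Kontsevich integral $1+D+(\text{higher degree})$. Its inverse has Kontsevich
integral $1-D+(\text{higher degree})$.

Isotope the trivial string link so that $j+1$ arcs, at the positions of the
legs, run parallel through a ball, with the winding numbers prescribed by the
beads. Insert the commutator or its inverse. The result $U_{\pm D}$ is special.
By {\bf Z1}, stacking it on any string link changes $\check Z$ by $\pm D$, with
the prescribed beads, plus terms of higher degree.

Choose $m$ so that $m\chi(v)$ is a sum of such terms $\pm D$, and let $U$ be the
product of the corresponding $U_{\pm D}$. Then $\check Z(TU)-\check Z(T)$ begins
with $m\chi(v)$. Apply $\chi^{-1}$ and take logarithms.
\end{proof}

\begin{lemma}\label{lem.poly}
Let $T$ be a string link and let $U_1,\dots,U_s$ be special. In each degree,
$L(TU_1^{m_1}\cdots U_s^{m_s})$ is a polynomial in the nonnegative integers
$m_1,\dots,m_s$.
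\end{lemma}

\begin{proof}
In the monoid ring of string links, $U_i-1$ is a sum of differences of two
string links related by a crossing change. So
$T(U_1-1)^{k_1}\cdots(U_s-1)^{k_s}$ is a sum of alternating sums over
$k_1+\dots+k_s$ crossing changes. By {\bf Z1}, the part of $\check Z$ of degree
at most $d$ vanishes on it when $k_1+\dots+k_s>d$. Expanding
$U_i^{m_i}=\sum_k\binom{m_i}{k}(U_i-1)^k$ shows that this part of $\check Z$ is
a polynomial in the $m_i$. The part of $L$ of degree at most $d$ is a polynomial
expression in it.
\end{proof}

The next proposition says that every polynomial deformation of $L(T_0)$ is
realized by string links along an arithmetic progression.

\begin{proposition}\label{prop.real}
Let $T_0$ be a string link. Let $\Phi(a)\in\A(\star_X)$ be a series of connected
graphs with legs which is polynomial in $a$ in each degree, and suppose that
$\Phi(0)=L(T_0)$. For every $d$ there is $N>0$ such that, for every positive
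multiple $a$ of $N$, some string link $T$ has $L(T)=\Phi(a)$ in all degrees at
most $d$.
\end{proposition}

\begin{proof}
We construct special string links $U_1,\dots,U_s$ and positive integers
$e_i,N_i$ such that
$$
T(a)=T_0\,U_1^{a^{e_1}/N_1}\cdots U_s^{a^{e_s}/N_s}
$$
has the required property whenever $a$ is a positive multiple of all the $N_i$.
We argue by induction on $d$. For $d=0$ take $s=0$.

Suppose that this has been done through degree $d-1$. By Lemma \ref{lem.poly},
the degree $d$ part of $L(T(a))$ is a polynomial in $a$. Its value at $a=0$ is
the degree $d$ part of $L(T_0)=\Phi(0)$. So the degree $d$ part of
$\Phi(a)-L(T(a))$ is a finite sum $\sum_{e\ge1}a^ev_e$, where each $v_e$ is a
combination of connected graphs with legs.

Apply Lemma \ref{lem.lead} to $v_e$, obtaining $m_e$ and $U_{(e)}$, and multiply
$T(a)$ on the right by the string links $U_{(e)}^{a^e/m_e}$. This leaves $L$
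unchanged in degrees less than $d$, and adds $\sum_ea^ev_e$ in degree $d$.
\end{proof}

\subsection{Proof of Claim \ref{claim}}

Let $T_0$ be the trivial string link with framings $\widehat\e$. Its integral is
a product of one-strand terms, so $\rho_0=\rho_{T_0}$ splits as required in
Lemma \ref{lem.gauss}. Surgery on $C_{T_0}$ gives back $(S^3,\mathcal O)$, whose
rational invariant is $1$. By {\bf Z3}, the normalizing series for the matrix
$\widehat\e$ is therefore
\begin{equation}\label{eq.c}
c=\la\exp\rho_0\ra_{-\widehat\e}.
\end{equation}

Let $\rho(a)$ be given by Lemma \ref{lem.gauss}, and put
$$
\Phi(a)=\operatorname{str}\bigl(\widehat W(a,t)\bigr)+\rho(a).
$$
Only finitely many sizes occur in each degree, so $\Phi$ is polynomial in $a$ in
each degree. Also $\Phi(0)=L(T_0)$. Apply Proposition \ref{prop.real} with
$d=2n-1$. For every positive multiple $a$ of some $N$, we get a string link $T$
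with $L(T)=\Phi(a)$ through degree $2n-1$.

Comparing struts gives $W_T=\widehat W(a,t)$. In particular
$W_T(1)=\widehat\e$, so surgery on $C_T$ gives a pair $(M,K)$. Its Blanchfield
pairing is presented by $(1)\oplus W$, and hence by $W$.

A connected graph of size $s$ has at most $s+2$ legs, so its degree is at most
$s+1$. It follows that $\rho_T\equiv\rho(a)$. Gluing legs preserves size, so
{\bf Z3}, Lemma \ref{lem.gauss} and \eqref{eq.c} give
$$
\Zr(M,K)\equiv c^{-1}\la\exp\rho(a)\ra_{-\widehat W^{-1}}
=c^{-1}\la\exp\rho_0\ra_{-\widehat\e}=1.
$$
This proves Claim \ref{claim}, and with it Theorem \ref{thm.1}. \qed

\medskip
To deduce the corollaries, recall that a matrix $W$ which presents the
Blanchfield pairing also presents the Alexander module, and that
$\Delta_K=\det W/\det W(1)$. Away from the roots of $\Delta_K$,
\begin{equation}\label{eq.sig}
\s_\omega(K)=\pm\bigl(\sign W(\omega)-\sign W(1)\bigr),
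\end{equation}
where the sign depends only on conventions; see \cite{BF}. Put $u=t-2+t^{-1}$.
As $t$ runs along the upper half circle from $1$ to $-1$, $u$ decreases from $0$
to $-4$.

For Corollary \ref{cor.1}, take
$$
W=\diag\bigl(\e_1(1+au),\ \e_2(1+2au),\ \dots,\ \e_r(1+rau)\bigr)
$$
for each of the $2^r$ choices of signs $\e_j$. Let $a$ be a common multiple of
the corresponding integers $N$. The resulting knots are $n$-loop trivial and
have Alexander polynomial $\prod_j(1+jau)$. This gives (2). The roots are the
$2r$ distinct points of the unit circle where $u=-1/(ja)$, which gives (1). By
\eqref{eq.sig} the jump at the $j$th root in the upper half plane is
$\mp2\e_j$, which gives (3).

For Corollary \ref{cor.2}, put $f=1+au$ and apply Theorem \ref{thm.1}, with a
common value of $a$, to the three matrices
$$
(f^2),\qquad \diag(f,f),\qquad \diag(f,-f).
$$
The three knots have Alexander polynomial $f^2$, so their Kontsevich integrals
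agree through $n$ loops. The first two have Alexander modules $\La/(f^2)$ and
$(\La/(f))^2$. Setting $t=-1$, their 2-fold branched covers have first homology
$\BZ/(4a-1)^2$ and $(\BZ/(4a-1))^{\oplus2}$. The third knot has a metabolic
Blanchfield pairing, so it is algebraically slice. The second has signature
$\pm4$, so it is not.

\section{Proof of Theorem \ref{thm.2}}

Let $\zeta=e^{2\pi i/5}$. For $r\in\{2,4\}$, let $L_r$ be the quotient of
$S^3\subset\BC^2$ by the free action of $\BZ/5$ generated by
$(x,y)\mapsto(\zeta x,\zeta^ry)$. The link $x^5+y^5=0$ consists of five Hopf
fibers, which the action permutes cyclically. Its image is a knot
$K_r\subset L_r$. Put $M=L_2\#L_4$, and let $K$ and $K'$ be $K_2$ and $K_4$,
placed in their respective summands.

We first compute the abelian invariants. The Milnor fiber $F$ of $x^5+y^5$ is
invariant under the action, and its quotient is a Seifert surface for $K_r$.
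So $K_r$ is null-homologous. The transfer identifies the rational Seifert form
of $K_r$, up to a positive factor, with the restriction of the Seifert form of
$F$ to the invariant part of $H_1(F;\BQ)$.

By the calculation of Pham and Brieskorn \cite{Br}, $H_1(F;\BC)$ is a sum of
lines $H_{ab}$, for $1\le a,b\le4$, which are orthogonal for the sesquilinear
Seifert form. The map $(x,y)\mapsto(\zeta^kx,\zeta^ly)$ acts on $H_{ab}$ by
$\zeta^{ka+lb}$, and the monodromy acts by $\zeta^{a+b}$. The symmetrized
Seifert form has one sign on the lines with $\frac12<\frac{a+b}5<\frac32$, and
the opposite sign on the others. The invariant lines are those with
$a+rb\equiv0\bmod5$:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$r$ & $(a,b)$ & $a+b$ & signature \\ \hline
$2$ & $(1,2),\ (3,1),\ (2,4),\ (4,3)$ & $3,\ 4,\ 6,\ 7$ & $\pm4$ \\ \hline
$4$ & $(1,1),\ (2,2),\ (3,3),\ (4,4)$ & $2,\ 4,\ 6,\ 8$ & $0$ \\ \hline
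\end{tabular}
\end{center}
In both rows the eigenvalues of the monodromy are the four primitive fifth
roots of unity. This gives the stated Alexander polynomials and signatures.

Next we describe the two knots by surgery. The Hopf fibration descends to a
Seifert fibration of $L_r$. The action rotates the base sphere with order $5$,
so there are two exceptional fibers, both of order $5$, and $K_r$ is a regular
fiber. The covering $S^3\to L_r$ has degree $1$ on regular fibers and degree $5$
on the base. For both values of $r$, the Euler number is therefore one fifth of
that of the Hopf fibration.

Let $P$ be a pair of pants with boundary curves $s_1,s_2,s_3$, and let $h$ be
the fiber of $P\times S^1$. Let $E(q_1,q_2)$ be the result of filling two
boundary tori of $P\times S^1$ along $5s_1+q_1h$ and $5s_2+q_2h$. We have shown
that the exteriors of $K_2$ and $K_4$ are $E(q_1,q_2)$ and $E(q_1',q_2')$, with
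meridian $s_3$, for some integers prime to $5$ such that
\begin{equation}\label{eq.sum}
q_1+q_2=q_1'+q_2'=\pm1.
\end{equation}
In the homology of $E(q_1,q_2)$ we have $5s_3=(q_1+q_2)h$. So the Seifert
longitude is the same curve on the third torus for both knots.

Let $\tau$ be either of the invariants in (a) and (b), normalized to be
multiplicative under connected sum of 3-manifolds. It is enough to find a
factor $c$, a scalar independent of the color in case (b) and a series without
legs in case (a), such that
\begin{equation}\label{eq.prop}
\tau(L_2,K_2)=c\,\tau(L_4,K_4).
\end{equation}
Indeed, taking the trivial color, or the part without legs, gives
$\tau(L_2)=c\,\tau(L_4)$. Then
$$
\tau(M,K)=\tau(L_2,K_2)\,\tau(L_4)=c\,\tau(L_4,K_4)\,\tau(L_4)
=\tau(L_4,K_4)\,\tau(L_2)=\tau(M,K').
$$

For (b), let $m$ be the order of the twist. By a theorem of Ng and Schauenburg
\cite{NS}, the projective representation of $SL_2(\BZ)$ on the state space of
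the torus factors through $SL_2(\BZ/m)$. Two matrices in $SL_2(\BZ/m)$ with the
same first column differ by a power of the elementary unipotent matrix. That
matrix represents the meridional twist, which preserves the line spanned by the
vector of the solid torus. Hence solid tori whose meridians are congruent
modulo $m$ define proportional vectors.

Since $m$ is prime to $5$, we can choose $k$ with $q_1+5k\equiv q_1'\bmod m$. By
\eqref{eq.sum}, also $q_2-5k\equiv q_2'\bmod m$. So the vectors of
$E(q_1+5k,q_2-5k)$ and $E(q_1',q_2')$ are proportional. On the other hand,
twisting $k$ times along a vertical annulus which joins the first two tori
gives a diffeomorphism $E(q_1,q_2)\cong E(q_1+5k,q_2-5k)$, equal to the identity
on the third torus. The two knot exteriors thus have proportional vectors.
Pairing them with colored solid tori gives \eqref{eq.prop}. At $SU(2)$ level $k$
the order of the twist divides $4(k+2)$, which gives the last sentence of (b).

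For (a), we use the Aarhus integral \cite{BGRT}, which may be computed one
surgery component at a time. The pair $(L_2,K_2)$ is given by a $0$-framed
unknot $O$ with three meridians. Two of them have surgery coefficients $5/q_1$
and $5/q_2$, and the third is the knot. This link is a connected sum of Hopf
links along $O$, so each meridian multiplies the Kontsevich integral by a
central factor on $O$.

Let $x$ label the legs on $O$, let $\Omega_x$ be the wheels series, and let
$x\frown x$ be the strut. Bar-Natan and Lawrence \cite{BL} compute the factor of
a meridian with coefficient $p/q$ in deriving their formula for Seifert fibered
spaces. Under the wheeling isomorphism, which is multiplicative, it is
$$
c_{p,q}\,\exp\Bigl(-\frac q{2p}\,x\frown x\Bigr)\,\Omega_{x/p}\,\Omega_x^{-1},
$$
where $c_{p,q}$ is an invertible series without legs. Up to such a series, the
product of the factors of the two surgered meridians is therefore
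$$
\exp\Bigl(-\frac{q_1+q_2}{10}\,x\frown x\Bigr)\,\Omega_{x/5}^2\,\Omega_x^{-2}.
$$
By \eqref{eq.sum} this is the same for $K_2$ and $K_4$. The factor of the third
meridian, and the correction to its Seifert framing, are also the same.
Integrating over $O$ gives \eqref{eq.prop}. \qed

\end{document}
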